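\documentclass[leqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\allowdisplaybreaks

\title[Square functions from one energy inequality]
{Vertical and conical square functions\\ from one energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Auscher, Hofmann and Martell on the
vertical and conical square functions of a complex divergence form operator,
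including its sharpness statements and converse inequalities. The bounds come
from the energy inequality for the heat equation, used with two explicit weights.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the main theorem of \cite{AHM}, which
describes the $L^p$ behaviour of four square functions built from the gradients
of the heat and Poisson semigroups of an elliptic operator. We begin with the
setting and with what is known.

Let $A$ be a measurable complex $n\times n$ matrix function on $\RR^n$. Assume
that there are $0<\lambda\le\Lambda<\infty$ such that
$$
\R A(x)\xi\cdot\overline\xi\ge\lambda|\xi|^2,\qquad |A(x)\xi|\le\Lambda|\xi|
$$
for almost every $x$ and all $\xi\in\CC^n$. Let $L=-\dv A\nabla$ be the
associated maximal accretive operator on $L^2=L^2(\RR^n)$. Following \cite{A},
let $p_-$ and $p_+$ be the infimum and the supremum of the $p\in(1,\infty)$ for
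which $(e^{-tL})_{t>0}$ is uniformly bounded on $L^p$, and let $q_+$ be the
corresponding supremum for $(\sqrt t\,\nabla e^{-tL})_{t>0}$. Write
$p^*=np/(n-p)$ if $p<n$, and $p^*=\infty$ otherwise.

The theorem, stated in full as Theorem \ref{main} below, says that the two
vertical square functions are bounded on $L^p$ for $p_-<p<q_+$. The conical ones
remain bounded up to $\infty$ for the heat semigroup, and up to $p_+^*$ for the
Poisson semigroup.

The proof in \cite{AHM} treats the four functions separately. The vertical heat
estimate, and the conical one for $p\le2$, are imported from \cite{A}. The other
cases use Riesz transform bounds, the $H^\infty$ calculus on $L^p$, and complex
interpolation in tent spaces, together with either Hardy spaces adapted to $L$
or a Calder\'on--Zygmund decomposition and the solution of the Kato problem.
Later work reduced the number of independent estimates. Martell and
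Prisuelos-Arribas \cite{MP} deduced the conical Poisson bounds from the heat
bounds by subordination and change of aperture. Prisuelos-Arribas \cite{P}
deduced the vertical bounds from the conical ones. Both papers rely on
extrapolation with Muckenhoupt weights. The underlying heat estimate for $p<2$ is
proved by Calder\'on--Zygmund decomposition in \cite{CMP,Co}, and the Hardy space
approach is developed in \cite{AE}.

None of this machinery is used here. All the upper bounds are derived from one
function of Littlewood--Paley $g^*_\lambda$ type. For $f\in L^2$ set
$$
g^*f(x)=\Big(\iint_{\RR^{n+1}_+}k_s(x-y)\,|s\nabla e^{-s^2L}f(y)|^2\,
\frac{dy\,ds}{s}\Big)^{1/2},
$$
where $k_s(y)=s^{-n}(1+|y|/s)^{-4n}$. Let $M$ be the uncentred maximal operator
over open balls, and put $M_rg=M(|g|^r)^{1/r}$.

\begin{proposition}\label{key}
For all $f\in L^2$ and all measurable $h\ge0$,
\begin{equation}\label{cww}
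\int_{\RR^n}(g^*f)^2\,h\le C(n,\lambda,\Lambda)\int_{\RR^n}|f|^2\,Mh .
\end{equation}
Moreover, $\|g^*f\|_p\le C\|f\|_p$ for $p_-<p<\infty$ and $f\in L^p\cap L^2$.
\end{proposition}

To prove this we differentiate $\int|e^{-s^2L}f|^2\phi(\cdot,s)$ in $s$. For
\eqref{cww}, the weight $\phi$ is a maximum of averages of $h$, each damped in
$s$ so that the error term has a favourable sign. For $p<2$, it is a power of the
distance to a level set of $M_rf$, truncated at scale $s$. The passage from $g^*$
to the four square functions then needs only the off-diagonal estimates for the
heat semigroup, Caccioppoli's inequality, and the inequalities of H\"older,
Jensen, Young and Minkowski.

Several of these ideas have a history. Weights that give the energy identity a
sign go back to Aronson \cite{Ar}; see also \cite{Gr}. Inequalities like
\eqref{cww} are due to Chang, Wilson and Wolff \cite{CWW} for convolution
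operators, and to Gong and Yan \cite{GY} for self-adjoint operators with heat
kernel bounds. Our argument for $p<2$ is a version of the sawtooth argument of
Fefferman and Stein \cite{FS}, which was adapted to rough coefficients in
\cite{HM} and \cite{AMP}. The order of the reductions in Section \ref{s3} is
that of \cite{MP,P}, and the converse inequalities are proved as in \cite{A,AHM}.
The contribution of this note lies in the weights of Section \ref{s4}, in the
direct proof of Proposition \ref{ap} that replaces extrapolation, and in a single
argument for all the sharpness statements.

Implicit constants may depend on $L$, on the exponents and on the integers $j,m$.
They never depend on the functions involved or on the parameters
$s,t,\alpha,\tau$.

\section{Comparing apertures}\label{s2}

Let $\chi_s=|B(0,s)|^{-1}\one_{B(0,s)}$, let $\chi_0$ be the Dirac mass, and write
$\av{g}_{q,s}=(\chi_s*|g|^q)^{1/q}$ for the $L^q$ average of $g$ at scale $s$. For
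a measurable, scalar or vector valued function $X$ on $\RR^{n+1}_+$, put
$X(s)=X(\cdot,s)$ and
$$
S_\alpha X=\Big(\int_0^\infty\av{X(s)}_{2,\alpha s}^2\,\frac{ds}s\Big)^{1/2},
\qquad
S^{(q)}X=\Big(\int_0^\infty\av{X(s)}_{q,s}^2\,\frac{ds}s\Big)^{1/2}.
$$
Thus $S_\alpha$ is the normalized conical square function of aperture $\alpha$,
and $V:=S_0$ is the vertical one. A change of variable and Fubini's theorem give,
for $\theta>0$ and $h\ge0$,
\begin{gather}
S_\alpha[X(\cdot/\theta)]=S_{\alpha\theta}X,\label{dil}\\
\int_{\RR^n}(S_\alpha X)^2h
=\iint_{\RR^{n+1}_+}|X(s)|^2\,(\chi_{\alpha s}*h)\,\frac{dy\,ds}s.\label{fub}
\end{gather}

\begin{proposition}\label{ap}
Let $0\le\alpha\le1$.
\begin{enumerate}
\item[(a)] If $0<p\le2$, then $\|S_\alpha X\|_p\lesssim\|S_1X\|_p$.
\item[(b)] If $2<p<r<\infty$ and $2<q\le r$, then
$$
\|S_\alpha X\|_p\lesssim\alpha^{-(n/q-n/r)}\,\|S^{(q)}X\|_p .
$$
When $\alpha=0$ we require $q=r$ and read the power of $\alpha$ as $1$.
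\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $p=2$ take $h=1$ in \eqref{fub}. For $p<2$ we use a negative power of a
maximal function as a weight, a classical device (compare \cite[Chapter IV]{St}).
Let $H\in L^p$ be any strictly positive majorant of $S_1X$, and let
$w=(M_{p/2}H)^{p-2}$. For $z\in B(y,s)$, Jensen's inequality gives
$$
w(z)\le\big(\chi_s*H^{p/2}(y)\big)^{2(p-2)/p}\le\chi_s*H^{p-2}(y).
$$
Hence $\chi_{\alpha s}*w\le\chi_s*H^{p-2}$, and \eqref{fub} yields
$$
\int(S_\alpha X)^2w\le\int(S_1X)^2H^{p-2}\le\|H\|_p^p.
$$
By H\"older's inequality and the boundedness of $M$ on $L^2$,
$$
\int(S_\alpha X)^p\le\Big(\int(S_\alpha X)^2w\Big)^{p/2}
\Big(\int(M_{p/2}H)^p\Big)^{1-p/2}\lesssim\|H\|_p^p.
$$
Now let $H$ decrease to $S_1X$.

(b) Put $\rho=(q/2)'$, $\nu=(r/2)'$ and $\beta=n/q-n/r$. Then $\nu\le\rho$,
$\nu<(p/2)'$ and $n/\nu-n/\rho=2\beta$. For $h\ge0$, Young's convolution
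inequality, applied to $h\one_{B(x,2s)}$, gives
$$
\av{\chi_{\alpha s}*h}_{\rho,s}(x)\lesssim\alpha^{-2\beta}\av{h}_{\nu,2s}(x)
\le\alpha^{-2\beta}M_\nu h(x).
$$
Convolving the integrand on the right of \eqref{fub} with $\chi_s$ does not change
its integral in $y$. So H\"older's inequality on balls of radius $s$ gives
$$
\int(S_\alpha X)^2h
\le\iint\av{X(s)}_{q,s}^2\,\av{\chi_{\alpha s}*h}_{\rho,s}\,\frac{dx\,ds}s
\lesssim\alpha^{-2\beta}\int(S^{(q)}X)^2\,M_\nu h .
$$
Since $M_\nu$ is bounded on $L^{(p/2)'}$, the claim follows by duality.
\end{proof}

\begin{remark}
This also recovers the abstract comparison in \cite[Proposition 2.1]{AHM}. Part
(a) contains $\|VX\|_p\lesssim\|S_1X\|_p$ for $p<2$. The opposite inequality for
$p>2$ follows from \eqref{fub} and $\chi_s*h\le Mh$, as in \cite[p.~91]{St}.
Neither can be reversed: if $X=\one_{B(0,\varepsilon)\times(1,2)}$, then
$\|VX\|_p\approx\varepsilon^{n/p}$ and $\|S_1X\|_p\approx\varepsilon^{n/2}$ as
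$\varepsilon\to0$.
\end{remark}

\section{Square functions for the heat and Poisson semigroups}\label{s3}

For $f\in L^2$ and an integer $m\ge0$, define
\begin{align*}
G_hf(x)&=\Big(\int_0^\infty|\nabla e^{-tL}f(x)|^2\,dt\Big)^{1/2},\\
\calG_hf(x)&=\Big(\iint_{|x-y|<\sqrt t}|\nabla e^{-tL}f(y)|^2\,
\frac{dy\,dt}{t^{n/2}}\Big)^{1/2},\\
G_Pf(x)&=\Big(\int_0^\infty|t\nabla_{x,t}e^{-t\sqrt L}f(x)|^2\,
\frac{dt}t\Big)^{1/2},\\
\calG_{m,P}f(x)&=\Big(\iint_{|x-y|<t}
\big|t\nabla_{y,t}\big((t^2L)^me^{-t\sqrt L}f\big)(y)\big|^2\,
\frac{dy\,dt}{t^{n+1}}\Big)^{1/2},
\end{align*}
and $\calG_P=\calG_{0,P}$. An unadorned $\nabla$ is the spatial gradient.
Boundedness on $L^p$ refers to an estimate on $L^p\cap L^2$.

\begin{theorem}[{\cite[Theorem 3.1 and Proposition 1.4]{AHM}}]\label{main}
\leavevmode
\begin{enumerate}
\item $G_h$ is bounded on $L^p$ if $p_-<p<q_+$.
\item $\calG_h$ is bounded on $L^p$ if $p_-<p<\infty$.
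\item $G_P$ is bounded on $L^p$ if $p_-<p<q_+$.
\item $\calG_P$ is bounded on $L^p$ if $p_-<p<p_+^*$. More generally,
$\calG_{m,P}$ is bounded on $L^p$ if $p_-<p<\infty$ and $n/p_+-n/p<2m+1$.
\end{enumerate}
None of $G_h,\calG_h,G_P,\calG_P$ is bounded on $L^p$ if $1\le p<p_-$, and neither
$G_h$ nor $G_P$ is bounded on $L^p$ if $q_+<p<\infty$.

If $G$ is any of these four, then $\|f\|_p\lesssim\|Gf\|_p$ for all $1<p<\infty$
and $f\in L^p\cap L^2$. Consequently $\|Gf\|_p$ extends by density to an
equivalent norm on $L^p$ in the range listed for $G$.
\end{theorem}

As in \cite{AHM}, nothing is asserted about the optimality of $p_+^*$.

A family $(T_s)_{s>0}$ of bounded operators on $L^2$ satisfies \emph{$L^r$--$L^q$
off-diagonal estimates} if, for all Borel sets $E,F$ and all $g\in L^r\cap L^2$,
$$
\|\one_FT_s(\one_Eg)\|_q\le C\,s^{-(n/r-n/q)}\,e^{-c\,d(E,F)^2/s^2}\,
\|\one_Eg\|_r .
$$
We use the following standard descriptions of the critical exponents, from
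\cite[Chapter 3]{A}. They concern the semigroup at a single time and involve no
square function.

\begin{enumerate}
\item[(H1)] For each integer $j\ge0$, the family $(s^2L)^je^{-s^2L}$ satisfies
$L^r$--$L^q$ off-diagonal estimates if $p_-<r\le q<p_+$. The family
$s\nabla(s^2L)^je^{-s^2L}$ satisfies $L^2$--$L^q$ off-diagonal estimates if
$2\le q<q_+$.
\item[(H2)] One has $p_-<2<q_+$ and $q_+^*\le p_+$. Also $p_-=1$ if $n\le2$, and
$p_-<2n/(n+2)$ if $n\ge3$.
\item[(H3)] If $1\le r<2$ and
$\|e^{-s^2L}g\|_2\le Cs^{-(n/r-n/2)}\|g\|_r$ for all $s>0$ and
$g\in L^r\cap L^2$, then $p_-\le r$.
\end{enumerate}

We also use the elementary bounds
\begin{equation}\label{ker}
k_s\approx k_{2s},\qquad k_s\lesssim k_s*\chi_s,\qquad k_s*k_s\lesssim k_s,
\qquad k_s*|g|\lesssim Mg .
\end{equation}
Set $S^*X=\big(\int_0^\infty k_s*|X(s)|^2\,ds/s\big)^{1/2}$. For $\alpha\ge1$ we
have $\chi_{\alpha s}\lesssim\alpha^{3n}k_s$, and therefore
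\begin{equation}\label{large}
S_\alpha X\lesssim\alpha^{2n}S^*X\qquad(\alpha\ge1).
\end{equation}

\begin{lemma}\label{loc}
If $(T_s)$ satisfies $L^r$--$L^q$ off-diagonal estimates, then
$$
\av{T_sg}_{q,s}\lesssim(k_s*|g|^r)^{1/r}.
$$
If $r=2\le q$, then also $k_s*|T_sg|^2\lesssim k_s*|g|^2$.
\end{lemma}

\begin{proof}
Split $g$ over $B(x,2s)$ and the annuli $B(x,2^{i+1}s)\setminus B(x,2^is)$,
$i\ge1$. On the $i$th piece $k_s(x-\cdot)\gtrsim2^{-4ni}s^{-n}$, so
$$
\av{T_sg}_{q,s}(x)\lesssim\sum_{i\ge0}e^{-c4^i}2^{4ni/r}\,
\big(k_s*|g|^r(x)\big)^{1/r}.
$$
For the second claim, \eqref{ker} gives
$$
k_s*|T_sg|^2\lesssim k_s*\av{T_sg}_{2,s}^2\lesssim k_s*k_s*|g|^2
\lesssim k_s*|g|^2.\qedhere
$$
\end{proof}

Fix $f\in L^2$ and write
$$
U_j(s)=(s^2L)^je^{-s^2L}f,\qquad F_j(s)=s\nabla U_j(s)\qquad(j\ge0).
$$
These functions are bounded in $L^2$ uniformly in $s$, and $g^*f=S^*F_0$.

\begin{lemma}\label{dom}
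For $j\ge1$ we have the pointwise bounds
\begin{align*}
S^*U_j+S^{(q)}U_j&\lesssim g^*f\qquad(2\le q<p_+),\\
S^*F_j+S^{(q)}F_j&\lesssim g^*f\qquad(2\le q<q_+).
\end{align*}
\end{lemma}

\begin{proof}
Let $T_s$ be the adjoint of $s\nabla e^{-s^2L^*}$. By (H1) for $L^*$, it satisfies
$L^2$--$L^2$ off-diagonal estimates. Since $L=-\dv A\nabla$,
$$
W(s):=s^2Le^{-s^2L/2}f=4\,T_{s/2}\big(AF_0(s/2)\big).
$$
Lemma \ref{loc} and \eqref{ker} give $S^*W\lesssim S^*F_0$. Next,
$$
U_j(s)=(s^2L)^{j-1}e^{-s^2L/2}W(s),\qquad
F_j(s)=s\nabla(s^2L)^{j-1}e^{-s^2L/2}W(s).
$$
By (H1) and Lemma \ref{loc} again, all four quantities are at most $CS^*W$.
\end{proof}

Two identities will be needed. Integrating $s\partial_sU_0=-2U_1$ between $s$ and
$s/\alpha$, and applying $s\nabla$, we get
\begin{equation}\label{ftc}
F_0(s)=\alpha F_0(s/\alpha)+2\int_\alpha^1F_1(s/\theta)\,d\theta
\qquad(0<\alpha\le1).
\end{equation}
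The subordination formula reads
$$
(t^2L)^me^{-t\sqrt L}f=\frac1{\sqrt\pi}\int_0^\infty
\alpha^{2m}e^{-\alpha^2/4}\,U_m(t/\alpha)\,d\alpha .
$$
As $s\partial_sU_m=2mU_m-2U_{m+1}$, it gives
\begin{multline}\label{sub}
t\nabla_{y,t}\big((t^2L)^me^{-t\sqrt L}f\big)\\
=\frac1{\sqrt\pi}\int_0^\infty\alpha^{2m}e^{-\alpha^2/4}\,
\big(\alpha F_m,\ 2mU_m-2U_{m+1}\big)(t/\alpha)\,d\alpha .
\end{multline}
All these integrals converge absolutely in $L^2$.

We now prove Theorem \ref{main}, assuming Proposition \ref{key}. The proof of that
proposition is given in Section \ref{s4}.

\subsection{Proof of Theorem \ref{main} for $G_h$}

Let $p_-<p<q_+$ and recall that $q_+\le p_+$. Apply Proposition \ref{ap} with
$\alpha=0$. If $p\le2$, use part (a) and \eqref{large}. If $p>2$, use part (b)
with $q=r\in(p,q_+)$. In both cases Lemma \ref{dom} gives
\begin{equation}\label{vert}
\|VF_1\|_p+\|VU_1\|_p\lesssim\|g^*f\|_p\lesssim\|f\|_p .
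\end{equation}
Letting $\alpha\to0$ in \eqref{ftc} yields $F_0(s)=2\int_0^1F_1(s/\theta)\,d\theta$.
So $VF_0\le2VF_1$, by Minkowski's inequality and \eqref{dil}. Finally,
$G_hf=\sqrt2\,VF_0$.

\subsection{Proof of Theorem \ref{main} for $\calG_h$}

The substitution $t=s^2$ and \eqref{large} give
$\calG_hf=c_nS_1F_0\lesssim g^*f$.

\subsection{Proof of Theorem \ref{main} for $G_P$}

By \eqref{sub} with $m=0$, Minkowski's inequality and \eqref{dil}, we have
$G_Pf\lesssim VF_0+VU_1$. Both terms have just been estimated.

\subsection{Proof of Theorem \ref{main} for $\calG_{m,P}$}

In the same way, \eqref{sub} gives
$$
\calG_{m,P}f\lesssim\int_0^\infty\alpha^{2m}e^{-\alpha^2/4}
\big(\alpha S_\alpha F_m+mS_\alpha U_m+S_\alpha U_{m+1}\big)\,d\alpha .
$$
It is therefore enough to find $\beta\in(0,2m+1)$ such that, for all $j\ge0$ and
$\alpha>0$,
\begin{equation}\label{claim}
\|S_\alpha U_{j+1}\|_p+\alpha\|S_\alpha F_j\|_p
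\lesssim(\alpha^{-\beta}+\alpha^{2n+1})\,\|f\|_p .
\end{equation}
For $\alpha\ge1$ this follows from \eqref{large}, Lemma \ref{dom} and Proposition
\ref{key}. Assume from now on that $\alpha<1$.

We start with $U_{j+1}$. If $p\le2$, Proposition \ref{ap}(a) reduces the bound to
the case $\alpha=1$, and any $\beta>0$ will do. If $p>2$, the hypothesis
$n/p_+-n/p<2m+1$ allows us to choose $q\in(2,p_+)$ and $r>\max(p,q)$ with
$$
\beta:=n/q-n/r<2m+1 .
$$
(If $p<p_+$, take $q\in(p,p_+)$ and $r$ close to $q$. Otherwise take $q$ close to
$p_+$ and $r$ close to $p$.) Proposition \ref{ap}(b) and Lemma \ref{dom} then give
$\|S_\alpha U_{j+1}\|_p\lesssim\alpha^{-\beta}\|g^*f\|_p$, as required.

Next consider $F_j$ with $j\ge1$. For $v$ in the domain of $L$, test $Lv$ against
$\eta^2v$, where $\eta$ is a standard cutoff between $B(x,t)$ and $B(x,2t)$. This
gives Caccioppoli's inequality
$$
\av{t\nabla v}_{2,t}\lesssim\av{v}_{2,2t}+\av{t^2Lv}_{2,2t}.
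$$
With $v=U_j(s)$ and $t=\alpha s$ we obtain
$$
\alpha S_\alpha F_j\lesssim S_{2\alpha}U_j+\alpha^2S_{2\alpha}U_{j+1},
$$
and the right side has already been estimated.

Finally, for $F_0$ we use \eqref{ftc}, which plays the role of the comparison
between $e^{-t\sqrt L}$ and $e^{-t^2L}$ in \cite{AHM}. Apply $S_1$ to it, and use
\eqref{dil} and the bound for $F_1$:
\begin{align*}
\alpha\|S_\alpha F_0\|_p
&\le\|S_1F_0\|_p+2\int_\alpha^1\|S_\theta F_1\|_p\,d\theta\\
&\lesssim\Big(1+\int_\alpha^1\theta^{-\beta-1}\,d\theta\Big)\|f\|_p
\lesssim\alpha^{-\beta}\|f\|_p .
\end{align*}
This proves \eqref{claim}.

\subsection{Sharpness}

Let $\Gamma f=V(t\nabla e^{-t\sqrt L}f)$. Then $\Gamma f\le G_Pf$, and
$\Gamma f\lesssim G_hf$ by the spatial component of \eqref{sub}. For $p<2$,
Proposition \ref{ap}(a) also gives $\|G_hf\|_p\lesssim\|\calG_hf\|_p$ and
$\|G_Pf\|_p\lesssim\|\calG_Pf\|_p$. All the sharpness statements thus follow from
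one claim: \emph{if $\Gamma$ is bounded on $L^p$, where $1\le p<\infty$, then
$p_-\le p\le q_+$.}

Factor $e^{-s^2L}=R_sQ_s=Q_sR_s$, where
\begin{align*}
R_s&=(1+s\sqrt L)^{-2}=s^{-2}\int_0^\infty te^{-t/s}\,e^{-t\sqrt L}\,dt,\\
Q_s&=(1+s\sqrt L)^2e^{-s^2L}
=(1+s^2L)e^{-s^2L}+\frac{4s}{\sqrt\pi}\int_0^\infty Le^{-(s^2+t^2)L}\,dt .
\end{align*}
By (H1), $Q_s$ is uniformly bounded on $L^r$ for $p_-<r<p_+$. By the
Cauchy--Schwarz inequality, $|s\nabla R_sf|\le\frac12\Gamma f$. So $s\nabla R_s$ is
uniformly bounded on $L^p$ and on $L^2$, and by the Riesz--Thorin theorem on $L^r$
for every $r$ between $p$ and $2$.

Suppose that $p>q_+$. Then $q_+<p_+$ by (H2), and we may pick $r$ with
$q_+<r<\min(p,p_+)$. The operators $s\nabla e^{-s^2L}=(s\nabla R_s)Q_s$ are
uniformly bounded on $L^r$. This contradicts the definition of $q_+$.

Suppose that $p<p_-$. By (H2), $n\ge3$ and we may pick $r\in(p,p_-)$ with
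$p_-<r^*<2$. We gain integrability from Sobolev's inequality, as in
\cite[Chapter 3]{A}. For $f\in L^r\cap L^2$ we have $R_sf\in L^2$, so
$$
\|R_sf\|_{r^*}\lesssim\|\nabla R_sf\|_r\lesssim s^{-1}\|f\|_r .
$$
Then (H1) gives
$$
\|e^{-2s^2L}f\|_2=\|e^{-s^2L}Q_sR_sf\|_2
\lesssim s^{-(n/r^*-n/2)}\|R_sf\|_{r^*}\lesssim s^{-(n/r-n/2)}\|f\|_r .
$$
By (H3) this forces $p_-\le r$, again a contradiction.

\subsection{Converse inequalities}

We include the duality argument of \cite{A,AHM} for completeness. Let
$f\in L^p\cap L^2$ and $g\in C_c^\infty(\RR^n)$, and put
$\Phi(t)=\int u(t)\overline{v(t)}$ for one of the two pairs $u,v$ below.

In the heat case take $u=e^{-t^2L}f$ and $v=e^{t^2\Delta}g$, and let $X=t\nabla u$,
$Y=t\nabla v$. Since $\|v(t)\|_2\to0$ as $t\to\infty$,
$$
\int f\overline g=-\int_0^\infty\Phi'(t)\,dt
=2\iint(A+I)\nabla u\cdot\overline{\nabla v}\ t\,dy\,dt .
$$

In the Poisson case take $u=e^{-t\sqrt L}f$ and $v=e^{-t\sqrt{-\Delta}}g$, and let
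$X=t\nabla_{y,t}u$, $Y=t\nabla_{y,t}v$. By analyticity, $t\partial_tu$ and
$t\partial_tv$ are bounded in $L^2$ and tend to $0$ there as $t\to0$. By
Plancherel's theorem, $v$ and $t\partial_tv$ tend to $0$ in $L^2$ as $t\to\infty$.
Using $\partial_t^2u=Lu$ and $\partial_t^2v=-\Delta v$, we obtain
$$
\int f\overline g=\int_0^\infty t\,\Phi''(t)\,dt
=\iint\big((A+I)\nabla u\cdot\overline{\nabla v}
+2\,\partial_tu\,\overline{\partial_tv}\big)\,t\,dy\,dt .
$$

In both cases, for $\alpha\in\{0,1\}$,
$$
\Big|\int f\overline g\Big|\lesssim\iint\chi_{\alpha t}*(|X||Y|)\,\frac{dx\,dt}t
\le\|S_\alpha X\|_p\,\|S_\alpha Y\|_{p'} .
$$
For $-\Delta$ we have $p_-=1$ and $p_+=q_+=\infty$, so parts (1)--(4) give
$\|S_\alpha Y\|_{p'}\lesssim\|g\|_{p'}$. Hence $\|f\|_p\lesssim\|S_\alpha X\|_p$.
Up to constants, the four choices of $S_\alpha X$ are $G_hf$, $\calG_hf$, $G_Pf$ and
$\calG_Pf$. \qed

\section{Proof of Proposition \ref{key}}\label{s4}

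Write $u(s)=e^{-s^2L}f$, so that $F_0=s\nabla u$. For a positive function $\phi$ on
$\RR^{n+1}_+$, set
$$
D\phi=\partial_s\phi+\kappa s\,\frac{|\nabla\phi|^2}{\phi},
\qquad\kappa=\frac{2\Lambda^2}{\lambda}.
$$

\begin{lemma}\label{energy}
Let $\phi>0$ be bounded, and Lipschitz on $\RR^n\times[\varepsilon,\infty)$ for each
$\varepsilon>0$. Assume that $\phi(\cdot,s)\to\phi_0$ pointwise as $s\to0$. Then
$$
2\lambda\iint|F_0|^2\phi\,\frac{dy\,ds}s
\le\int|f|^2\phi_0+\iint|u|^2(D\phi)_+\,dy\,ds .
$$
\end{lemma}

\begin{proof}
The function $I(s)=\int|u(s)|^2\phi(\cdot,s)$ is locally Lipschitz on $(0,\infty)$
and tends to $\int|f|^2\phi_0$ as $s\to0$. Since $\partial_su=-2sLu$ and
$u(s)\phi(\cdot,s)\in W^{1,2}$, for almost every $s$ we have
\begin{align*}
I'(s)&=\int|u|^2\partial_s\phi-4s\R\int A\nabla u\cdot\overline{\nabla(u\phi)}\\
&\le\int\Big(|u|^2\partial_s\phi-4\lambda s|\nabla u|^2\phi
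+4\Lambda s|\nabla u||u||\nabla\phi|\Big)\\
&\le\int|u|^2(D\phi)_+-2\lambda s\int|\nabla u|^2\phi .
\end{align*}
The last step uses
$4\Lambda|\nabla u||u||\nabla\phi|\le2\lambda|\nabla u|^2\phi
+\kappa|u|^2|\nabla\phi|^2/\phi$.
Integrate over $(\varepsilon,R)$, discard $I(R)\ge0$, and let $\varepsilon\to0$ and
$R\to\infty$.
\end{proof}

Both cases below start from the identity
\begin{equation}\label{fub2}
\int(g^*f)^2h=\iint|F_0|^2\,(k_s*h)\,\frac{dy\,ds}s .
\end{equation}
In each case we choose a weight $\phi$ that dominates $k_s*h$.

\subsection{The case $p\ge2$}

In proving \eqref{cww} we may assume, by monotone convergence, that $h$ is bounded
and not almost everywhere zero. For $\sigma>0$ let
$$
\phi^\sigma(y,s)=e^{-8n^2\kappa s^2/\sigma^2}\,(k_\sigma*h)(y).
$$
Since $|\nabla k_\sigma|\le4nk_\sigma/\sigma$, we have
$|\nabla\phi^\sigma|\le4n\phi^\sigma/\sigma$. Also
$\partial_s\phi^\sigma=-16n^2\kappa s\sigma^{-2}\phi^\sigma$. Therefore
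$D\phi^\sigma\le0$. Now fix an integer $J\ge1$ and take
$$
\phi=\max\{\phi^\sigma:\ \sigma=2^i,\ |i|\le J\}.
$$
Almost everywhere, the first derivatives of a finite maximum of Lipschitz
functions agree with those of a function that attains the maximum. So $D\phi\le0$
almost everywhere.

By \eqref{ker}, $\phi_0\lesssim Mh$. For $2^{-J}\le s\le2^J$, the choice
$\sigma\in[s,2s)$ shows that $\phi(\cdot,s)\gtrsim k_s*h$. Lemma \ref{energy} thus
gives
$$
\int_{2^{-J}}^{2^J}\int_{\RR^n}|F_0|^2\,(k_s*h)\,\frac{dy\,ds}s
\le C(n,\lambda,\Lambda)\int|f|^2\,Mh .
$$
Letting $J\to\infty$ proves \eqref{cww}. The $L^2$ bound is the case $h=1$. The
$L^p$ bound for $p>2$ follows by duality, since $M$ is bounded on $L^{(p/2)'}$.

\subsection{The case $p<2$}

Fix $p_-<r<p<2$, $f\in L^p\cap L^2$ and $\tau>0$. The set $E=\{M_rf\le\tau\}$ is
closed. Its complement has finite measure, because $M_rf\in L^p$. Let
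$d(y)=\operatorname{dist}(y,E)$ and take
$$
\phi(y,s)=\Big(\frac{s}{\max(s,d(y))}\Big)^{3n}.
$$
Then $\phi_0=\one_E$, and
$k_s*\one_E\lesssim(1+d/s)^{-3n}\le\phi(\cdot,s)$. Since $|\nabla d|\le1$, almost
everywhere we have $D\phi\lesssim s^{-1}(s/d)^{3n}\one_{\{d>s\}}$. By \eqref{fub2}
and Lemma \ref{energy},
\begin{equation}\label{saw}
\int_E(g^*f)^2\lesssim\int_E|f|^2
+\int_0^\infty\int_{\{d>s\}}|u(s)|^2\Big(\frac sd\Big)^{3n}\,\frac{dy\,ds}s .
\end{equation}

It remains to estimate the last term. For $\rho>0$ the ball $B(x,\rho+d(x))$ meets
$E$, so $\int_{B(x,\rho)}|f|^r\lesssim\tau^r(\rho+d(x))^n$. Summing over
$\rho=2^is$, $i\ge0$, gives $k_s*|f|^r\lesssim\tau^r(1+d/s)^n$. By Lemma \ref{loc}
and the $L^r$--$L^2$ estimates in (H1),
$$
\av{u(s)}_{2,s}\lesssim\tau(1+d/s)^{n/r}\le\tau(1+d/s)^n .
$$
If $d(y)>s$ and $|x-y|<s/2$, then $s/2<d(x)<2d(y)$. Averaging over balls of radius
$s/2$ therefore yields
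\begin{align*}
\int_{\{d>s\}}|u(s)|^2\Big(\frac sd\Big)^{3n}dy
&\lesssim\int_{\{d>s/2\}}\av{u(s)}_{2,s}^2\Big(\frac sd\Big)^{3n}dx\\
&\lesssim\tau^2\int_{\{d>s/2\}}\Big(\frac sd\Big)^ndx .
\end{align*}
For $x\notin E$ we have $\int_0^{2d(x)}(s/d(x))^n\,ds/s=2^n/n$. So the last term in
\eqref{saw} is at most $C\tau^2|\RR^n\setminus E|$.

As $|f|\le\tau$ almost everywhere on $E$, Chebyshev's inequality and \eqref{saw}
give
$$
|\{g^*f>\tau\}|\lesssim|\{M_rf>\tau\}|+\tau^{-2}\int_{\{|f|\le\tau\}}|f|^2 .
$$
Multiply by $\tau^{p-1}$ and integrate over $\tau>0$. Since $r<p<2$, we conclude
that
$$
\|g^*f\|_p^p\lesssim\|M_rf\|_p^p+\|f\|_p^p\lesssim\|f\|_p^p .
$$
This completes the proof of Proposition \ref{key}, and hence of Theorem
\ref{main}. \qed

\end{document}
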